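\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bbf}{\mathbb{F}}

\begin{document}

\title{Locality and minimum distance of fractional repetition codes by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fractional repetition (FR) codes place copies of MDS-coded symbols on storage nodes so that a lost node can be rebuilt by copying. Olmez and Ramamoorthy proved a tradeoff between locality and minimum distance for these codes and gave a construction that attains it. We give a shorter, self-contained proof of this result in its full generality. The distance bound, previously obtained by a case analysis of a greedy algorithm, follows from a single count of stored copies. The optimality of the construction follows from a short induction and the Cauchy--Schwarz inequality. We also give brief proofs of their file size formulas and of their resilience result for Kronecker products. Finally, we show that their construction is optimal whenever the local code is a net, regardless of the number of parallel classes.
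\end{abstract}

\section{Introduction}
\label{sec:intro}
A distributed storage system (DSS) has to keep a file available while its storage nodes fail and are replaced. The cost of a replacement depends on the amount of data transferred, on the number of nodes contacted, and on the computation that these nodes perform. Regenerating codes \cite{dimakis} address the first of these costs and locally recoverable codes \cite{gopalan,pd} address the second. The FR codes of El Rouayheb and Ramchandran \cite{er} remove the third: the new node receives verbatim copies of the lost symbols.

Olmez and Ramamoorthy \cite{or} analyzed FR codes obtained from combinatorial designs. In particular, they bounded the number of failures that a FR code can withstand when each of its nodes lies in a small FR subcode, and they constructed codes that meet the bound. Their paper does not label any statement as its main theorem. We take this tradeoff, including its attainment, to be the main result, and it is Theorem~\ref{thm:main} below. Since their file size formulas and Kronecker products are also prominent results of \cite{or}, we treat those as well. No result of \cite{or} is used in our proofs.

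Section~\ref{sec:back} contains the definitions, our contributions and the relation to earlier work. File sizes are computed in Section~\ref{sec:size}, and Kronecker products are the subject of Section~\ref{sec:kron}. Section~\ref{sec:local} proves the tradeoff and can be read directly after Section~\ref{sec:back}. Section~\ref{sec:concl} concludes with some open questions.

\section{Background, Related Work and Summary of Contributions}
\label{sec:back}
A file of $\calM\geq 1$ symbols is encoded by a $(\theta,\calM)$ MDS code, so it can be decoded exactly when at least $\calM$ distinct coded symbols are available. The coded symbols are then stored according to a FR code.

\begin{definition}[\textbf{FR Code}]
A \textit{FR code} with parameters $(n,\theta,\alpha,\rho)$ consists of $\theta$ symbols and $n$ nodes. Each node is a set of $\alpha$ symbols, and each symbol lies in exactly $\rho$ nodes. In particular, $n\alpha=\theta\rho$.
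\end{definition}

A lost node is \textit{repaired} by splitting it into $d$ pieces of size $\beta=\alpha/d$ and copying the pieces from $d$ different working nodes. The number of simultaneous failures that can always be repaired from the surviving nodes is denoted by $\rho_{res}$. In \cite{or}, repairability is part of the definition of a FR code. Our counting arguments do not need this assumption.

For a set $S$ of nodes, let $X(S)$ be their union; we say that $S$ \textit{covers} these symbols. The \textit{file size} supported by $k$ nodes is $\calM_k=\min_{|S|=k}|X(S)|$, and the corresponding code rate is $\calM_k/(n\alpha)$.

\begin{definition}[\textbf{Minimum Distance}]
The \textit{minimum distance} $d_{\min}$ is the least number of nodes whose loss can make the file undecodable. Equivalently,
\begin{equation}\label{eq:dmin}
d_{\min}=n-k+1,\quad\text{where $k$ is the least integer with $\calM_k\geq\calM$.}
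\end{equation}
\end{definition}

\begin{definition}[\textbf{Net}]
A FR code is a \textit{net} with intersection number $b$ if its nodes are divided into $\rho\geq2$ \textit{parallel classes}, each of which partitions the symbols, and any two nodes from different classes share exactly $b$ symbols.
\end{definition}

The simplest net is the $a\times a$ grid, whose symbols are the cells and whose nodes are the rows and columns. We also record a standard estimate.

\begin{lemma}\label{lem:pair}
If any two of $k$ nodes share at most $b$ symbols, then these nodes cover at least $k\alpha-b\binom k2$ symbols. Equality holds if any two share exactly $b$ symbols and no three share a symbol.
\end{lemma}
\begin{IEEEproof}
The $i$-th node has at least $\alpha-(i-1)b$ symbols that are absent from the earlier ones. Under the additional conditions it has exactly this many.
\end{IEEEproof}

\subsection{Summary of Contributions}
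Statement numbers in \cite{or} refer to its arXiv version.
\begin{itemize}
\item Theorem~\ref{thm:main} contains the distance bounds of \cite[Lemma 16 and Corollary 5]{or} and the optimality result \cite[Lemma 17]{or}. The earlier proof of the general bound runs an algorithm that selects local codes of maximum overlap, estimates the gain at each iteration, and treats two kinds of termination separately. We list the local codes in an arbitrary order and count once. For optimality, the earlier proof invokes Corr\'adi's lemma in each local code and sums the resulting estimates. We use the same underlying inequality, but apply it once to the whole set of nodes and quote no lemma.
\item Lemma~\ref{lem:affine} gives the file size of affine resolvable FR codes. Bernoulli's inequality replaces the inclusion-exclusion expansion, the AM-GM step, the calculus and the two cases of \cite[Section III-B]{or}.
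\item Lemma~\ref{lem:kron} gives the file size and resilience of Kronecker products \cite[Lemmas 10 and 12]{or}. An explicit two-round repair schedule replaces the argument by contradiction.
\item Lemma~\ref{lem:classes} extends the optimality result to all nets, including many that violate the numerical hypothesis of \cite{or}.
\end{itemize}

\subsection{Discussion of related work}
Theorem~\ref{thm:main} and Lemmas~\ref{lem:affine}--\ref{lem:girth} are due to Olmez and Ramamoorthy, up to small changes in formulation. The only earlier proofs of Theorem~\ref{thm:main} that we know are in \cite{or} and its conference precursor \cite{or13}. The idea of bounding the distance by accumulating whole repair groups comes from Gopalan et al.\ \cite{gopalan}, and our proof retains it. The second moment computation in part (c) is the one behind Corr\'adi's lemma (see \cite{jukna}). Kamath et al.\ \cite{kamath} construct distance-optimal codes whose local codes, including FR codes from $t$-designs, have uniform rank accumulation. No such uniformity is assumed here. Zhu et al.\ \cite{zsww} give further distance bounds and optimal FR codes, using the file size formulas of \cite{or} as known results.

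Several ideas in the auxiliary lemmas also have precedents. Zhu, Shum and Li \cite{zsl} observed that numbers of uncovered symbols multiply under their tensor product, which is close to the first step of Lemma~\ref{lem:affine}. Repairing columns and then rows is the classical way to decode the product codes of Elias \cite{elias}, and the analogue of Lemma~\ref{lem:kron}(b) for sequential recovery in linear codes appears in \cite{bpk}. File sizes of codes from graphs of large girth were determined by Silberstein and Etzion \cite{se}. The number of copies stored outside a set of nodes, which we use in Lemma~\ref{lem:classes}, also underlies the recursive file size bound of \cite{er}.

\section{File size of FR codes when $k\leq d$}
\label{sec:size}

\subsection{FR codes from affine resolvable designs}
Let $m\geq 2$ and let $f_1,\dots,f_\rho$ be nonzero, pairwise non-proportional linear forms on $\bbf_q^m$. Take the vectors as symbols and the hyperplanes $\{f_i=c\}$, $c\in\bbf_q$, as nodes. For $\rho\geq2$ this is a net, and a lost node can be repaired from any intact class with $d=q$ and $\beta=q^{m-2}$. It is easier to count the symbols that a set of nodes misses than those it covers.

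\begin{lemma}[\textbf{File size of affine resolvable FR codes}]\label{lem:affine}
If $k\leq\rho$ and any $k$ of the forms are linearly independent, then
$\calM_k=q^m\bigl(1-(1-1/q)^k\bigr)$.
\end{lemma}
\begin{IEEEproof}
Take $k$ nodes, $z_i$ of them from the $i$-th class. At most $k$ forms are involved, so their values at a uniformly random vector are independent and uniform. By Bernoulli's inequality, the fraction of symbols missed is
\[
\prod_i\Bigl(1-\frac{z_i}{q}\Bigr)\leq\prod_i\Bigl(1-\frac1q\Bigr)^{z_i}=\Bigl(1-\frac1q\Bigr)^k .
\]
Equality holds when the nodes come from $k$ different classes.
\end{IEEEproof}

\begin{remark}
The two choices in \cite{or} are $\rho\geq m$ forms $x_1+cx_2+\dots+c^{m-1}x_m$ with distinct $c$, any $m$ of which are independent by the Vandermonde determinant, and $\rho\leq m$ independent forms. The lemma covers both for $k\leq\min(m,\rho)$, whether or not $k\leq d$. The condition $k\leq\rho$ is implicit in \cite{or} and is necessary: otherwise some $z_i\geq2$, and the inequality is always strict.
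\end{remark}

\subsection{FR codes from Steiner systems, nets and Latin squares}
For the codes with $\beta=1$ we use the same extremal nodes as \cite{or}. The first two arguments below are theirs and are included for completeness. In the third, a count of roots replaces the analysis of a linear system.

\begin{lemma}\label{lem:lines}
We have $\calM_k=k\alpha-\binom k2$ for each of the following codes.
\begin{itemize}
\item[(i)] The transpose of a Steiner $2$-design (points are nodes and blocks are symbols) that has $k$ points with no three in a block, such as $k$ points of a maximal arc.
\item[(ii)] A net with $b=1$, $k\leq\rho$ and $\binom{k-1}{2}<\alpha$.
\item[(iii)] A net of lines in $\bbf_q^2$ that includes, for $k$ values of $c$, the class of level sets of $cx+y$. This covers the nets from the standard mutually orthogonal Latin squares of order $q$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
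Two nodes share at most one symbol. By Lemma~\ref{lem:pair}, it suffices to find $k$ pairwise intersecting nodes with no three through a symbol. In (i) the given points will do. In (ii) pick one node from each of $k$ classes in turn. Each class has $\alpha$ nodes, of which at most $\binom{k-1}{2}$ contain an intersection of two earlier choices. In (iii) pick the lines $cx+y=c^2$. A point $(x,y)$ lies on at most two of them, because $c^2-xc-y$ has at most two roots $c$.
\end{IEEEproof}

The two remaining families of \cite{or} are immediate. In the $a\times a$ grid, $s$ rows and $k-s$ columns cover $ka-s(k-s)$ cells, so $\calM_k=ka-\lfloor k^2/4\rfloor$. A Hadamard net has $\alpha=2b$, so Lemma~\ref{lem:pair} gives $\calM_2=3b$.

\section{File size and resilience of Kronecker products}
\label{sec:kron}
If two FR codes have nodes $U_i$ and $W_j$, their \textit{Kronecker product} has nodes $U_i\times W_j$. We arrange these in an array, with $U_i\times W_j$ in row $i$ and column $j$.

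\begin{lemma}\label{lem:kron}
Consider two FR codes with node size $\alpha$ and repetition degrees $\rho_1$ and $\rho_2$, in each of which two nodes share at most one symbol.
\begin{itemize}
\item[(a)] If one of them has $\calM_k=k\alpha-\binom k2$, then the product has $\calM_k=k\alpha^2-\alpha\binom k2$.
\item[(b)] Any $\rho_1\rho_2-1$ failures in the product can be repaired with $\beta=\alpha$ in two rounds. Some set of $\rho_1\rho_2$ failures cannot be repaired.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(a) Two nodes of the product share at most $\alpha$ symbols, so Lemma~\ref{lem:pair} gives the lower bound. It is attained by multiplying $k$ extremal nodes of one factor by a fixed node of the other.

(b) A column with fewer than $\rho_1$ failures can repair itself. Indeed, $U_i\times W_j$ consists of the pieces $\{x\}\times W_j$ for $x\in U_i$. Each piece is stored on $\rho_1$ nodes of column $j$, hence on a working one, and no other node of the column holds two of these pieces. Likewise, a row with fewer than $\rho_2$ failures can repair itself.

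First repair all columns with fewer than $\rho_1$ failures. Fewer than $\rho_2$ damaged columns remain, so now every row can repair itself. On the other hand, the loss of all $\rho_1\rho_2$ copies of a symbol cannot be repaired by copying.
\end{IEEEproof}

\begin{remark}
As in the proof in \cite{or}, a repaired node may help in later repairs. This is unavoidable when $\alpha,\rho_1,\rho_2\geq2$. A helper that supplies $\alpha$ symbols must lie in the row or column of the lost node, and these hold only $\rho_1+\rho_2-1$ copies of each of its symbols.
\end{remark}

\section{Minimum distance of FR codes when $d<k$}
\label{sec:local}

\subsection{Codes with $\rho_{res}=1$}
Papailiopoulos and Dimakis \cite{pd} showed that a code with $n$ nodes of size $\alpha$ and file size $\calM$, in which each node can be rebuilt from $d$ others, satisfies
\begin{equation}\label{eq:pd}
d_{\min}\leq n-\Bigl\lceil\frac{\calM}{\alpha}\Bigr\rceil-\Bigl\lceil\frac{\calM}{d\alpha}\Bigr\rceil+2 .
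\end{equation}
We use this only as the benchmark in the next lemma. An $s$-regular simple graph gives a FR code with $\alpha=d=s$ and $\rho=2$, in which each vertex stores its incident edges.

\begin{lemma}\label{lem:girth}
If the graph has girth $g\geq k$, then $\calM_k\geq k(s-1)$. If also $k=as+c$ with integers $0\leq a<c<s$, then equality holds in (\ref{eq:pd}) for $\calM=k(s-1)$.
\end{lemma}
\begin{IEEEproof}
Any $k$ vertices induce a forest or a chordless cycle of length $g=k$. They therefore span at most $k$ edges and cover at least $ks-k$. Hence $d_{\min}\geq n-k+1$ for $\calM=k(s-1)$. This is the right side of (\ref{eq:pd}), since $\lceil\calM/s\rceil=k-a$ and $\lceil\calM/s^2\rceil=\lceil(k-a)/s\rceil=a+1$.
\end{IEEEproof}

\subsection{Codes with $\rho_{res}>1$}
To allow local repair of several failures, each node is placed in a smaller FR code.

\begin{definition}[\textbf{Local Code}]
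A \textit{local code} with parameters $(n_0,\theta_0,\alpha,\rho_0)$ is a set of $n_0$ nodes that covers $\theta_0$ symbols, each exactly $\rho_0$ times. Thus $n_0\alpha=\theta_0\rho_0$. Different local codes may share nodes and symbols.
\end{definition}

\begin{example}
Take four disjoint Fano planes, with points as symbols and lines as nodes, and read the $28$ nodes one plane after another. After $15$ nodes we have seen $14$ symbols three times and $3$ symbols once. Wherever we stop, the symbols seen only once or twice all belong to the current plane. This observation gives the general bound, even when the local codes overlap.
\end{example}

\begin{theorem}[\textbf{Tradeoff between locality and minimum distance}]\label{thm:main}
Let $\calC$ be a FR code with $n$ nodes that stores a file of size $\calM$, and suppose that every node lies in a local code with parameters $(n_0,\theta_0,\alpha,\rho_0)$.
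\begin{itemize}
\item[(a)] We have
\begin{equation}\label{eq:a}
d_{\min}\leq n+n_0+1-\Bigl\lceil\frac{\calM\rho_0+\theta_0}{\alpha}\Bigr\rceil .
\end{equation}
\item[(b)] Suppose that $\ell$ local codes partition the nodes, and that $\calM=t\theta_0+c$ with integers $1\leq t<\ell$ and $1\leq c\leq\alpha$. Then
\begin{equation}\label{eq:b}
d_{\min}\leq n-tn_0\leq n+\rho_0-\Bigl\lceil\frac{\calM\rho_0}{\alpha}\Bigr\rceil .
\end{equation}
\item[(c)] Suppose further that $c=\alpha$ and that these $\ell$ local codes have disjoint symbol sets. Assume that in each of them any $\Delta+1$ nodes cover all $\theta_0$ symbols and any two nodes share at most $b$ symbols, where
\begin{equation}\label{eq:cond}
(\rho_0-1)\alpha\theta_0\geq(\theta_0+\alpha)(\Delta-1)b .
\end{equation}
Then equality holds throughout (\ref{eq:b}).
\end{itemize}
\end{theorem}

\begin{IEEEproof}
(a) Let $L_1,L_2,\dots$ be the local codes, in any order. List the nodes of $L_1$, then the unlisted nodes of $L_2$, and so on. Let $S$ consist of the first $k=n-d_{\min}+1$ nodes. Then $|X(S)|\geq\calM$ by (\ref{eq:dmin}), and for some $j$,
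\[
L_1\cup\dots\cup L_{j-1}\subseteq S\subseteq L_1\cup\dots\cup L_j .
\]
Every symbol of $X(S)$ outside $X(L_j)$ belongs to an earlier local code, so it occurs at least $\rho_0$ times in $S$. The remaining symbols of $X(S)$, at most $\theta_0$ in number, occur at least once. Counting the copies stored in $S$ gives
\[
k\alpha\geq\rho_0\calM-(\rho_0-1)\theta_0=\calM\rho_0+\theta_0-n_0\alpha .
\]
Dividing by $\alpha$ and rounding up yields (\ref{eq:a}).

(b) The $tn_0$ nodes of $t$ of the local codes cover at most $t\theta_0<\calM$ symbols. This gives the first inequality. The second holds because $\calM\rho_0/\alpha\leq tn_0+\rho_0$, and it is an equality when $c=\alpha$.

(c) By (\ref{eq:dmin}), it remains to show that any set $S$ of $tn_0+1$ nodes covers at least $t\theta_0+\alpha$ symbols. We use induction on $t$, the case $t=0$ being trivial. Let $t\geq1$. If $S$ contains more than $\Delta$ nodes of one of the $\ell$ local codes, it covers the $\theta_0$ symbols of that code. At least $(t-1)n_0+1$ nodes of $S$ lie outside that code, and by induction they cover at least $(t-1)\theta_0+\alpha$ further symbols.

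Otherwise each node of $S$ meets at most $\Delta-1$ others. Put $\mu=\alpha+(\Delta-1)b$, and let $m_x$ be the number of nodes of $S$ that contain $x$. Then $\sum_x m_x=|S|\alpha$ and $\sum_x m_x^2=\sum_{U,W\in S}|U\cap W|\leq|S|\mu$. The Cauchy--Schwarz inequality $(\sum_x m_x)^2\leq|X(S)|\sum_x m_x^2$ now gives
\[
|X(S)|\,\mu\geq(tn_0+1)\alpha^2=(t\theta_0+\alpha)\alpha+t(\rho_0-1)\alpha\theta_0\geq(t\theta_0+\alpha)\mu ,
\]
where the last step uses (\ref{eq:cond}) and $t(\theta_0+\alpha)\geq t\theta_0+\alpha$.
\end{IEEEproof}

\begin{remark}
The bound in \cite[Lemma 16]{or} assumes $\calM>\theta_0$, and it is the maximum of the right side of (\ref{eq:a}) and the last expression in (\ref{eq:b}). It therefore follows from (a). The two bounds are in fact numerically equal, since $\theta_0/\alpha=n_0/\rho_0\leq n_0+1-\rho_0$ shows that (\ref{eq:a}) always attains this maximum.
\end{remark}

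In \cite{or}, part (c) is applied to projective planes, and to affine nets in $\bbf_q^m$ with $m\geq3$ and $q^{m-1}$ parallel classes. The next lemma handles both families without (\ref{eq:cond}) or the Cauchy--Schwarz inequality. It applies to every net and, with classes of size one, to the transpose of every $2$-design. It is not needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:classes}
Let $\calC$ be a union of $\ell$ local codes with parameters $(n_0,\theta_0,\alpha,\rho_0)$ and disjoint symbol sets. Suppose that each of them can be divided into classes so that two nodes in the same class are disjoint and two nodes in different classes share exactly $b$ symbols. Then equality holds throughout (\ref{eq:b}) for $\calM=t\theta_0+\alpha$, $1\leq t<\ell$.
\end{lemma}
\begin{IEEEproof}
Let $|S|=tn_0+1$, and let $E$ count the copies of symbols of $X(S)$ that are stored outside $S$. Then $\rho_0|X(S)|=t\rho_0\theta_0+\alpha+E$, so it suffices to prove that $E\geq(\rho_0-1)\alpha$.

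Suppose that $S$ meets some local code in a nonempty subset of a single class, and take a node of this subset. Each of its $\alpha$ symbols has its other $\rho_0-1$ copies outside $S$, and we are done.

Otherwise, in each local code that meets $S$, every node outside $S$ shares $b$ symbols with some node of $S$. At least $t+1$ local codes meet $S$, and together they have at least $n_0-1$ nodes outside $S$. Hence $E\geq(n_0-1)b$. Finally $(n_0-1)b\geq(\rho_0-1)\alpha$, because the right side is the total overlap of one node with the other $n_0-1$ nodes of its local code.
\end{IEEEproof}

\begin{example}
The $a\times a$ grid has $\Delta\geq2a-2$, so (\ref{eq:cond}) would require $a^3\geq(a^2+a)(2a-3)$. This fails for every $a\geq3$. Nevertheless, by Lemma~\ref{lem:classes}, a union of $\ell$ disjoint grids has the optimal distance $2a(\ell-t)$ for $\calM=ta^2+a$.
\end{example}

\section{Conclusions and Future Work}
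\label{sec:concl}
We have reproved the tradeoff of Olmez and Ramamoorthy between locality and minimum distance by counting stored copies, and have given short proofs of their file size and resilience results. Counting the copies outside a set of nodes shows in addition that any net can serve as the local code. Thus parallel classes can be added or removed without losing optimality at the file sizes $t\theta_0+\alpha$.

Theorem~\ref{thm:main}(c) and Lemma~\ref{lem:classes} give only sufficient conditions, and it would be useful to characterize the local codes for which (\ref{eq:b}) is attained. We also leave open the best possible distance for the remaining file sizes, especially when the local codes overlap.

\end{document}
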